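\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\let\le=\leqslant
\let\ge=\geqslant

\title{Finite groups of bounded rank with an almost regular automorphism
are almost nilpotent-by-abelian, with polynomially bounded class}
\author{Claude}
\date{Autonomous unpublished manuscript}
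\maketitle

\begin{abstract}
Let $P$ be a finite $p$-group with an automorphism of order $p^k$ that has
at most $p^m$ fixed points. It is proved that $P$ has a characteristic
subgroup, of index bounded in terms of $p$, $k$, $m$, whose derived
subgroup is nilpotent of class at most $60m^2$. For $k=1$ the subgroup
itself has class at most $60m^2$. It is also proved that any finite group
of rank $r$ with an automorphism of arbitrary order having at most $M$
fixed points has a characteristic subgroup, of index bounded in terms of
$r$ and $M$, whose derived subgroup is nilpotent of class at most
$250r^2\log_2(2r)$. In both situations the theorems of Jaikin-Zapirain gave
a subgroup of bounded derived length. The proofs are based on a
quantitative form of Lie's theorem for matrix Lie algebras over valuation
rings. Examples show that the class bounds must grow at least linearly and
that in general the derived subgroup cannot be replaced by the subgroup
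itself.
\end{abstract}

\section{Introduction}

Let $\varphi$ be an automorphism of order $p^k$ of a finite $p$-group $P$
with $|C_P(\varphi)|\le p^m$. Alperin \cite{al} for $k=1$ and Shalev
\cite{sh1} in general bounded the derived length of $P$ in terms of $p$,
$k$, $m$. We call a quantity $(a,b,\dots)$-bounded if it has an upper bound
that depends on $a,b,\dots$ alone. Later work looked for a subgroup of
$(p,k,m)$-bounded index whose structure is controlled by fewer parameters.

One line of results eliminates $m$. Khukhro \cite{kh85,kh93} used the
theorems of Higman \cite{hi} and Kreknin \cite{kr} on Lie rings to find
such a subgroup of $p$-bounded class for $k=1$, and of $p^k$-bounded
derived length in general. The other line eliminates the order of
$\varphi$. Medvedev \cite{me} found such a subgroup of $m$-bounded class
for $k=1$, and Jaikin-Zapirain \cite{ja1} found one of $m$-bounded derived
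length in general.

For $k\ge2$ these theorems give only solubility, and bounds for the
nilpotency class have required further hypotheses. Luk\'acs \cite{lu}
restricted the fixed points of $\varphi^{p^{k-1}}$. Khukhro and Makarenko
\cite{km} assumed that $\langle\varphi\rangle$ is the kernel of a Frobenius
group of automorphisms whose complement $H$ has centralizer of class $c$.
They obtained a subgroup of $(p,k,m,c)$-bounded index and $(c,|H|)$-bounded
class. Our first result shows that a bound for the class holds without any
further hypothesis, once we pass to the derived subgroup.

\begin{theorem}\label{t1}
Let $P$ be a finite $p$-group with an automorphism $\varphi$ of order $p^k$
such that $|C_P(\varphi)|\le p^m$, where $m\ge1$. Then $P$ has a
characteristic subgroup $Q$ of $(p,k,m)$-bounded index such that

{\rm(a)} the derived subgroup $Q'$ is nilpotent of class at most $60m^2$;

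{\rm(b)} if $k=1$, then $Q$ is nilpotent of class at most $60m^2$.
\end{theorem}

Part (a) strengthens the conclusion of Jaikin-Zapirain's theorem from
soluble to nilpotent-by-abelian. Part (b) is Medvedev's theorem with a
quadratic bound.

The order of $\varphi$ enters the proof of (a) only through a bound for the
rank of $P$. (A group has rank at most $r$ if all its subgroups are
$r$-generated.) The method therefore also applies to almost regular
automorphisms of arbitrary order of arbitrary finite groups of bounded
rank, whose study was begun by Shalev \cite{sh2}. Answering a question of
Khukhro and Shalev, Jaikin-Zapirain \cite{ja2} proved that a finite group
of rank $r$ with an automorphism having at most $M$ fixed points has a
characteristic soluble subgroup of $(r,M)$-bounded index and $r$-bounded
derived length. For automorphisms of prime order Khukhro \cite{kh02}
obtained a subgroup of $r$-bounded class.

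\begin{theorem}\label{t2}
Let $G$ be a finite group of rank $r\ge1$ with an automorphism $\varphi$
such that $|C_G(\varphi)|\le M$.

{\rm(a)} There is a characteristic subgroup $Q$ of $(r,M)$-bounded index in
$G$ such that $Q'$ is nilpotent of class at most $250r^2\log_2(2r)$.

{\rm(b)} If $\varphi$ has prime order $q$, then $G$ has a characteristic
subgroup of $(q,r,M)$-bounded index that is nilpotent of class at most
$250r^2\log_2(2r)$.
\end{theorem}

Neither the order of $\varphi$ nor the primes dividing $|G|$ appear in the
bounds in (a). This gives a consequence for infinite groups. The
\emph{Reidemeister number} of $\varphi$ is the number of orbits of $G$
acting on itself by $x\mapsto g^{-1}xg^\varphi$. Troitsky \cite{tr} deduced
from \cite{ja2} that the groups in the following statement are
soluble-by-finite.

\begin{corollary}\label{c1}
Let $G$ be a residually finite group whose finite quotients have rank at
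most $r$. If $G$ has an automorphism with finite Reidemeister number, then
$G$ has a subgroup of finite index whose derived subgroup is nilpotent of
class at most $250r^2\log_2(2r)$.
\end{corollary}

Both theorems are derived from a statement about the action on abelian
sections: the derived subgroup acts on every invariant homocyclic section
of large exponent nilpotently, in a number of steps that is \emph{linear}
in $m$ or $r$ (Proposition~\ref{p-section}). Logarithms and an ultralimit
reduce this to a matrix Lie algebra over a valuation ring with residue
field of characteristic~$0$. There we divide the derived algebra by the
largest scalar for which an invariant lattice still exists. If this scalar
were too small, then a second division, applied to root vectors, would
contradict Lie's theorem over the residue field (Proposition~\ref{p-lie}).

Dividing Lie products by scalars is the idea behind \cite{me}, and the use
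of abelian sections of powerful groups goes back to \cite{sh1}. Our
invariant lattices are ultrametric versions of the extremal norms in the
theory of the joint spectral radius; see \cite{br}. The trace computation
is modelled on the proof of Cartan's criterion.

Example~\ref{e1} shows that the class bounds in both theorems must be at
least linear. We have not been able to decide whether linear bounds hold.
Example~\ref{e2} shows that $Q'$ cannot be replaced by $Q$ in parts~(a).
The example in \cite{km} shows that $\langle\varphi\rangle$ cannot be
replaced by a four-group of automorphisms. Because of the ultralimit, our
bounds for the indices are not explicit. Theorem~\ref{t2} depends on the
classification of finite simple groups through the quoted reductions to
soluble groups; Theorem~\ref{t1} does not.

\section{Lie algebra technique}\label{s-lie}

In this section $K$ is a field that is complete with respect to a valuation
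$v$ with $v(K^\times)=\mathbb R$. We denote by $\OO$ the valuation ring, by
$\fm$ its maximal ideal, and by $\Bbbk=\OO/\fm$ the residue field. We
assume that \emph{$\Bbbk$ has characteristic $0$}. A \emph{lattice} in a
finite-dimensional $K$-space is a finitely generated $\OO$-submodule that
spans the space. Recall that finitely generated torsion-free $\OO$-modules
are free.

\begin{notation}
For $s\in\mathbb R$ we write $\pi^s$ for an element of valuation $s$, and
$\pi=\pi^1$. The modules $\pi^sA$ do not depend on the choice of this
element.
\end{notation}

The ring $\OO$ is not Noetherian. Finite generation will be supplied by the
following consequence of Shirshov's height theorem and the
Amitsur--Levitzki identity; see \cite{ro}.

\begin{lemma}\label{l-shirshov}
Consider finitely many operators on a $d$-dimensional $K$-space. If all
products of at most $2d$ of them are integral over $\OO$, then the
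$\OO$-algebra that they generate is a finitely generated $\OO$-module. In
particular, this holds if the operators preserve a lattice. \qed
\end{lemma}

\begin{definition}
A section of an $\OO[\varphi]$-module is \emph{residual} if it is
annihilated by $\fm$. The module has \emph{width at most $\ell$} if all its
residual sections have composition length at most $\ell$. It is
\emph{regular} if $\varphi$ has no non-zero fixed points on any residual
section.
\end{definition}

Both properties are inherited by sections.

\begin{lemma}\label{l-width}
Suppose that $\varphi$ acts on a free $\OO$-module $W$ of finite rank, and
let $\bar\chi\in\Bbbk[t]$ be the reduction of its characteristic
polynomial. If $\bar\chi$ has at most $\ell$ irreducible factors, counted
with multiplicity, then $W$ has width at most $\ell$. If
$\bar\chi(1)\ne0$, then $W$ is regular.
\end{lemma}

\begin{proof}
Let $N/N'$ be a residual section. Every finite subset of $N$ lies in a
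finitely generated $\varphi$-invariant submodule $N_0\subseteq N$. This
submodule is free, and the characteristic polynomial of $\varphi$ on $N_0$
divides that on $W$. So the characteristic polynomial on the image of $N_0$
in $N/N'$ divides $\bar\chi$. Hence $N/N'$ is finite-dimensional, and the
characteristic polynomial on $N/N'$ divides $\bar\chi$.
\end{proof}

The next lemma is the source of all our linear estimates.

\begin{lemma}\label{l-gap}
Let $\varphi$ be an operator and $\mathcal T$ a set of operators on a
$K$-space, and let $\sigma>0$. Let $A$ and $J$ be $\varphi$-invariant
$\OO$-submodules such that $\pi^\sigma\mathcal TA\subseteq A$ and
$\mathcal TJ\subseteq J$. Suppose that the smallest
$\mathcal T$-invariant submodule $C$ containing $A$ is finitely generated
and $\varphi$-invariant. If $(\pi^{-(\ell+1)\sigma}A+J)/J$ has width at
most $\ell$, then $C\subseteq\pi^{-\ell\sigma}A+J$.
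\end{lemma}

\begin{proof}
Put $C_j=C\cap(\pi^{-j\sigma}A+J)$, so that
$\mathcal TC_j\subseteq C_{j+1}$. The images of $C_0,\dots,C_{\ell+1}$ in
$C/(\fm C+(C\cap J))$ form an ascending chain of $\OO[\varphi]$-modules.
The last of them is a residual section of
$(\pi^{-(\ell+1)\sigma}A+J)/J$, so it has length at most $\ell$. Hence
$C_{j+1}\subseteq C_j+\fm C$ for some $j\le\ell$. Then $C_j+\fm C$ is
$\mathcal T$-invariant and contains $A$, so it is equal to $C$. By
Nakayama's lemma, $C=C_j$.
\end{proof}

For the rest of the section we fix a $d$-dimensional $K$-space, a finitely
generated group $\Sigma$ of its linear transformations, an element
$\varphi\in\Sigma$, and a positive integer $\ell$. We assume that the
characteristic polynomial of $\varphi$ lies in $\OO[t]$ and that its
reduction has at most $\ell$ irreducible factors. Thus every
$\varphi$-invariant lattice has width at most $\ell$. The group $\Sigma$
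acts on operators by conjugation. We set
$$\sigma=\frac1{4\ell+5}.$$
The endomorphism rings of lattices $\Lambda,\Lambda_1,\dots$ are denoted by
$E,E_1,\dots$.

\begin{definition}
Let $n>0$. A \emph{pair of precision $n$} consists of a $\Sigma$-invariant
lattice $\Lambda$ and a $\Sigma$-invariant Lie subalgebra $\fg\subseteq E$,
finitely generated as an $\OO$-module, whose image in $E/\pi^nE$ is regular
and has width at most $\ell$.
\end{definition}

For such a pair let $\bar\fg$ be the image of $\fg$ in
$\End(\Lambda/\fm\Lambda)$. By regularity, $1$ is not an eigenvalue of
$\varphi$ on $\bar\fg$. A finite-dimensional Lie algebra of
characteristic~$0$ with a fixed-point-free semisimple automorphism is
soluble \cite{bm}. Applying this to the semisimple part of $\varphi$, we
see that $\bar\fg$ is soluble. By Lie's theorem it can be triangularized
over the algebraic closure of $\Bbbk$.

The diagonal entries are linear functions on $\fg$, which we call the
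\emph{weights} of the pair. There are at most $d$ of them, they are
permuted by $\Sigma$, and they vanish on $[\fg,\fg]$.

\begin{lemma}\label{l-rescale}
Let $(\Lambda,\fg)$ be a pair of precision $n>(2\ell+2)\sigma$, and let $B$
be a finitely generated $\Sigma$-invariant submodule of $\fg$. Then there
are a number $s\in[0,\sigma]$ and a pair $(\Lambda_1,\fg_1)$ of precision
$n_1=n-(2\ell+2)\sigma$ such that
$$\Lambda\subseteq\Lambda_1\subseteq\pi^{-\ell\sigma}\Lambda,\qquad
\fg+\pi^{-s}B\subseteq\fg_1,$$
and either $s=\sigma$, or some weight of $(\Lambda_1,\fg_1)$ is non-zero on
$\pi^{-s}B$.
\end{lemma}

\begin{proof}
Let the finite set $\{a_i\}$ consist of generators of the module $\fg$,
generators of $\Sigma$, and the inverses of the latter. Let $\{b_j\}$ be a
finite set of generators of $B$. For a word $w$ in these letters, let
$\beta(w)$ be the number of letters $b_j$ in it, and let
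$\mu(w)\in[0,\infty]$ be the least valuation of an eigenvalue of $w$. Let
$s$ be the least of $\sigma$ and the numbers $\mu(w)/\beta(w)$, where $w$
runs over the words of length at most $2d$ with $\beta(w)\ge1$.

By Lemma~\ref{l-shirshov}, the algebra $\mathcal A$ generated by the $a_i$
and the $\pi^{-s}b_j$ is a finitely generated module. So
$\Lambda_1=\mathcal A\Lambda$ is a lattice. Lemma~\ref{l-gap} with
$A=\Lambda$ and $J=0$ gives $\Lambda_1\subseteq\pi^{-\ell\sigma}\Lambda$.
Consequently,
\begin{equation}\label{eq-ends}
\pi^{\ell\sigma}E\subseteq E_1\subseteq\pi^{-\ell\sigma}E.
\end{equation}

Let $\fg_1\subseteq E_1$ be the Lie algebra generated by $\fg+\pi^{-s}B$.
Put $\mathcal T=\ad(\fg+\pi^{-s}B)$, and let $C$ be the smallest
$\mathcal T$-invariant submodule containing $\fg$. Both $C$ and $\fg_1$ are
$\Sigma$-invariant. They are finitely generated by Lemma~\ref{l-shirshov},
since $\mathcal T$ preserves the lattice $E_1$. Clearly,
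$\fg_1\subseteq\pi^{-\sigma}C$ and $\pi^\sigma\mathcal T\fg\subseteq\fg$.

The module $J=\pi^{n_1+\sigma}E_1$ is $\mathcal T$-invariant, and it
contains $\pi^{n-(\ell+1)\sigma}E$ by \eqref{eq-ends}. Therefore
$(\pi^{-(\ell+1)\sigma}\fg+J)/J$ is isomorphic to a quotient of the image
of $\fg$ in $E/\pi^nE$. So it is regular of width at most $\ell$. By
Lemma~\ref{l-gap} we have $C\subseteq\pi^{-\ell\sigma}\fg+J$, whence
$$\fg_1\subseteq\pi^{-(\ell+1)\sigma}\fg+\pi^{n_1}E_1.$$
Thus the image of $\fg_1$ in $E_1/\pi^{n_1}E_1$ is a section of
$(\pi^{-(\ell+1)\sigma}\fg+J)/J$, and $(\Lambda_1,\fg_1)$ is a pair of
precision $n_1$.

Suppose that all its weights vanish on $\pi^{-s}B$. Then the image of
$\pi^{-s}B$ lies in the radical of the associative algebra generated by
$\bar\fg_1$. This radical is nilpotent and is normalized by $\Sigma$. So
every word in the $a_i$ and $\pi^{-s}b_j$ that contains a letter of the
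second kind is nilpotent on $\Lambda_1/\fm\Lambda_1$. This means that
$\mu(w)>s\beta(w)$ whenever $\beta(w)\ge1$, and therefore $s=\sigma$.
\end{proof}

We can now prove the quantitative form of Lie's theorem. The submodule
$\fr$ in part (a) will account for the $p'$-elements in Theorem~\ref{t2}.

\begin{proposition}\label{p-lie}
Let $(\Lambda,\fg)$ be a pair of precision $1$. Assume one of the
following.

{\rm(a)} $B=[\fg,\fg]+\fr$, where $\fr$ is a finitely generated
$\Sigma$-invariant submodule of $\fg$ that is spanned modulo $\pi E$ by
elements $axa^{-1}-x$ with $x\in\fr$ and with $a$ a $d!$-th power
in~$\Sigma$.

{\rm(b)} $B=\fg$, the determinant of $\varphi-1$ is a unit, and
$\varphi^q\in1+\pi E$ for some prime $q$.

Then there is a lattice $\Lambda_1$, invariant under $\Sigma$ and $\fg$,
such that
$$\Lambda\subseteq\Lambda_1\subseteq\pi^{-\ell\sigma}\Lambda
\qquad\text{and}\qquad B\subseteq\pi^\sigma E_1.$$
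\end{proposition}

\begin{proof}
Take $s$ and $(\Lambda_1,\fg_1)$ from Lemma~\ref{l-rescale}. We must show
that $s=\sigma$. Suppose that $s<\sigma$, so that some weight is non-zero
on $\pi^{-s}B$. Note that $\pi^{1-s}E\subseteq\fm E_1$ by \eqref{eq-ends}.

In case (b), $\varphi$ induces a fixed-point-free automorphism of order $q$
on the semidirect product of $\Lambda_1/\fm\Lambda_1$ and $\bar\fg_1$. This
Lie algebra is nilpotent by Higman's theorem \cite{hi}. So all weights are
zero, a contradiction.

In case (a), every $d!$-th power in $\Sigma$ fixes all the weights, and so
they vanish on $\pi^{-s}\fr$. Hence some weight takes a value
$\lambda\ne0$ on an element
$$h=\alpha^{-1}\sum_i[x_i,y_i]\in\fg_1,\qquad
x_i,y_i\in\fg,\quad v(\alpha)=s.$$
By Hensel's lemma there is a Fitting decomposition
$\fg_1=\fg^0\oplus\fg^1$, where $\ad h$ is bijective on $\fg^1$ and its
powers tend to zero on $\fg^0$.

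Let $\OO'$ be the valuation ring of a finite extension of $K$ containing
the eigenvalues of $h$. Let $e\in\OO'[h]$ be the spectral idempotent for
the eigenvalues with residue $\lambda$. Then $\tr(eh)$ has residue
$\lambda\operatorname{rank}e$. As $\Bbbk$ has characteristic $0$, this
trace is a unit.

On the off-diagonal blocks $e(E_1\otimes\OO')(1-e)$ and
$(1-e)(E_1\otimes\OO')e$ all eigenvalues of $\ad h$ are units. Hence the
elements of $\fg^0$ have zero off-diagonal blocks, that is, they commute
with $e$. If $x_i'$ is the component of $x_i$ in $\fg^1$, we obtain
\begin{equation}\label{eq-trace}
\alpha\tr(eh)=\sum_i\tr([e,x_i]y_i)=\sum_i\tr([e,x_i']y_i).
\end{equation}

Let $R$ be the $\OO\Sigma$-submodule of $\fg_1$ generated by $\fg^1$. It is
finitely generated over $\OO$ by Lemma~\ref{l-shirshov}. Since
$\fg^1=[h,\fg^1]$, we have $R\subseteq[\fg_1,R]$. The pair
$(\Lambda_1,\fg_1)$ has precision $(2\ell+3)\sigma$, so
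Lemma~\ref{l-rescale} can be applied to it and to $R$. We obtain a number
$\tau\in[0,\sigma]$ and a pair $(\Lambda_2,\fg_2)$ with
$\fg_1+\pi^{-\tau}R\subseteq\fg_2$.

Now $h$ and the $y_i$ lie in $E_2$, while the $x_i'$ lie in $\pi^\tau E_2$.
So the right-hand side of \eqref{eq-trace} has valuation at least $\tau$.
The left-hand side has valuation $s$. Thus $\tau\le s<\sigma$, and some
weight of $(\Lambda_2,\fg_2)$ is non-zero on $\pi^{-\tau}R$. This is
impossible, because
$\pi^{-\tau}R\subseteq[\fg_1,\pi^{-\tau}R]\subseteq[\fg_2,\fg_2]$.
\end{proof}

\section{Action on abelian sections}\label{s-ab}

We write $X^t$ for the subgroup generated by the $t$-th powers in a group
$X$, and $[V,{}_cD]$ for $[V,D,\dots,D]$ with $c$ copies of $D$. The ring
of $p$-adic integers is denoted by $\Z_p$. We shall use without reference
the fact that an automorphism of a finite group has no more fixed points on
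an invariant section than on the group itself.

\begin{lemma}\label{l-lift}
Let $U$ be a finite abelian $p$-group of rank $d$ with an automorphism
$\varphi$, and let $W=\Z_p^d\to U$ be an epimorphism. Then $\varphi$ lifts
to an automorphism $\psi$ of $W$ such that $\det(\psi-1)$ is a unit
multiple of $|C_U(\varphi)|$. If $\varphi$ has $p$-power order, then $\psi$
is unipotent modulo $p$.
\end{lemma}

\begin{proof}
Let $N\subseteq pW$ be the kernel, let $\psi_0$ be any lift, and let
$w_1,\dots,w_d$ be a basis of $W$. The module $W'=(\psi_0-1)W+N$ is free of
rank $d$ and has index $|U:[U,\varphi]|=|C_U(\varphi)|$. By linear algebra
in $W'/pW'$, there are $n_i\in N$ such that the elements
$(\psi_0-1)w_i+n_i$ form a basis of $W'$. Put $\psi w_i=\psi_0w_i+n_i$.
Then $(\psi-1)W=W'$, and $\psi$ acts as $\varphi$ on $W/pW=U/pU$.
\end{proof}

For a positive integer $r$ we set
$$t_0=r!\prod_{p\le2r}|GL_r(\Z/p^2\Z)|,$$
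where the product is taken over primes.

\begin{proposition}\label{p-section}
Let $X$ be a finite group of rank at most $r$ with a normal Sylow
$p$-subgroup $P$ and abelian quotient $X/P$. Let $\varphi$ be an
automorphism of $X$ with $|C_X(\varphi)|\le M$. Put $\ell=r$; if $\varphi$
has $p$-power order and $M=p^m$ with $m\ge1$, we may instead put $\ell=m$.
Let $c=13\ell+16$ and $Q=X^{t_0}$. Let $V$ be an
$X\langle\varphi\rangle$-invariant homocyclic section of $P$.

{\rm(a)} If the exponent of $V$ exceeds a certain $(r,M)$-bounded number,
then $[V,{}_cQ']=1$.

{\rm(b)} Suppose that $X=P$ and $\varphi^q=1$ for a prime $q$. If the
exponent of $V$ exceeds a certain $(q,r,M)$-bounded number, then
$[V,{}_cQ]=1$.
\end{proposition}

\begin{proof}
Write $V=(\Z/p^N\Z)^d$, where $d\le r$. We can assume that $N\ge2$. Indeed,
for $\ell=m$ this follows from requiring that $p^N>M$. For $\ell=r$ and
$N=1$ every $p$-group acts on $V$ nilpotently in $d$ steps. Put
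$n=\lfloor N/2\rfloor$, so that $2n\le N\le3n$.

Let $A$ be a Hall $p'$-subgroup of $X$. Then $Q=SA_0$, where $S=Q\cap P$
and $A_0=A^{t_0}$. Every $p'$-element of $Q$ is conjugate to an element of
$A_0$, and so it is an $r!$-th power in $X$. We lift the operators induced
on $V$ by elements of $X\langle\varphi\rangle$ to matrices in
$\mathsf M=M_d(\Z_p)$, which we denote by the same letters. For $\varphi$
we take the lift given by Lemma~\ref{l-lift}.

\medskip
\emph{Step 1: logarithms.} Let $g\in S$ and $x=\log g$. We claim that
$x\in\mathsf M$ and
\begin{equation}\label{eq-exp}
g=1+xf(x),\qquad g^{p^n}\equiv1+p^nx\pmod{p^{2n}},
\end{equation}
where $f$ is a polynomial of degree less than $d$ with
$((2r)!)^{2r}f\in\Z_p[t]$.

If $p\le2r$, then $g\equiv1\pmod{p^2}$ by the choice of $t_0$. So
$x=p^2x_0$ with $x_0\in\mathsf M$, and $g=\exp x$. The claim follows, since
$\sum_jx^j/(j+1)!\in\Z_p[x_0]$ and all the $x^j/j!$ lie in $\mathsf M$.

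Let $p>2r$. As $g$ is unipotent modulo $p$, we have
$(g-1)^d\in p\Z_p[g]$. Hence $x\in\mathsf M$, and the eigenvalues of $g-1$
and of $x$ have $p$-adic valuation at least $1/d>1/(p-1)$. Thus
$g=\exp x$ and $x^d\in p\Z_p[x]$. Since $v_p((j+1)!)\le j/(p-1)$, all the
terms $x^j/(j+1)!$ lie in $\Z_p[x]$, and the claim follows again.

Let $\fa$ be the $\Z_p$-span of $p^n\mathsf M$ and all the $\log g$ for
$g\in S$. By \eqref{eq-exp}, the map $x\mapsto1+p^nx$ identifies
$U=\fa/p^n\mathsf M$ with the image of $S^{p^n}$ in
$GL_d(\Z/p^{2n}\Z)$. So $U$ is an $X\langle\varphi\rangle$-invariant
section of $X$. In particular, it has rank at most $r$, and
$|C_U(\varphi)|\le M$.

For $g\in S$, let $u$ be the operator $y\mapsto gyg^{-1}-y$ on $\mathsf M$.
It preserves $\fa$, we have $u^{d^2}\equiv0\pmod p$, and
$\ad\log g=\sum_{j\ge1}(-1)^{j-1}u^j/j$. There is a number $C=C(r)$ such
that all terms of this series with $j>Cn$ map $\mathsf M$ into
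$p^n\mathsf M$. Hence
\begin{equation}\label{eq-almost}
\nu[\fa,\fa]\subseteq\fa,
\end{equation}
where $\nu$ is the largest power of $p$ not exceeding $Cn$.

Let $U_1$ be the sum of the subgroups $[U,a]$ over all $p'$-elements $a$ of
$Q$, and let $\fb$ be its preimage in $\fa$. Both are
$X\langle\varphi\rangle$-invariant. Since $U_1$ has rank at most $r$, it is
the sum of $r$ of these subgroups. By coprime action $[U,a]=[U,a,a]$.
Therefore
\begin{equation}\label{eq-coprime}
U_1=\sum_{j=1}^r\,[U_1,b_j^{r!}]\qquad\text{for some }b_1,\dots,b_r\in X.
\end{equation}

\medskip
\emph{Step 2: a non-zero product.} Suppose that the conclusion of (a)
fails. The quotient of $\Z Q$ by the ideal generated by the elements
$gh-hg$ with $g\in S$ and $h\in S\cup A_0$ is commutative. So this ideal
contains $y-1$ for all $y\in Q'$. Hence there is a matrix
$$w=\prod_{j=1}^c(g_jh_j-h_jg_j)z_j\not\equiv0\pmod{p^N},$$
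where $g_j\in S$, $h_j\in S\cup A_0$, and $z_j\in Q$. If the conclusion of
(b) fails, there is similarly a matrix
$w=\prod_{j=1}^c(g_j-1)\not\equiv0\pmod{p^N}$ with $g_j\in S$.

\medskip
\emph{Step 3: passage to the limit.} If the proposition is false, then
there is a sequence of counterexamples with $r$, $M$, $\ell$ fixed, with
$q$ fixed in case (b), and with $p_i^{n_i}\to\infty$. We can also assume
that $d$ and the rank of $U$ are constant. Choose a non-principal
ultrafilter. For an element $x=(x_i)$ of the ultraproduct of the fields
$\mathbb Q_{p_i}$ put
$$v(x)=\lim v_{p_i}(x_i)/n_i\in[-\infty,\infty].$$
The ring $\{x\mid v(x)>-\infty\}$ modulo the ideal
$\{x\mid v(x)=\infty\}$ is a field with a real valuation $v$. A sequence of
$p_i$-adic integers determines an element of its valuation ring, which we
call the \emph{limit} of the sequence.

The limit of $p_i^{n_i}$ has valuation $1$. A sequence of positive integers
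$z_i$ has a unit as its limit whenever $\log z_i/\log p_i^{n_i}\to0$. This
applies to bounded sequences and to the numbers $\nu$ in
\eqref{eq-almost}. In particular, the residue field $\Bbbk$ has
characteristic~$0$. The value group of a valued field can be enlarged
arbitrarily without changing the residue field. So our field has an
extension $K$ as in \S\,\ref{s-lie} with the same residue field $\Bbbk$.

Let $\Lambda=\OO^d$. Let $\fg$ and $\fr$ be the $\OO$-spans of the limits
of elements of $\fa$ and $\fb$, respectively. They are spanned by the
limits of bases, and they contain $\pi E$. By \eqref{eq-almost}, $\fg$ is a
Lie algebra. Let $\Sigma$ be generated by the limits of $\varphi$ and of
the $b_j,g_j,h_j,z_j$; we keep the same letters for the limits. Then
$\Lambda$, $\fg$, $\fr$ are $\Sigma$-invariant. By \eqref{eq-coprime},
$\fr$ satisfies the condition in Proposition~\ref{p-lie}(a).

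Apply Lemma~\ref{l-lift} to the groups $U$ and pass to the limit. This
presents $\fg/\pi E$ as a quotient of an $\OO[\varphi]$-module $W$ that is
free over $\OO$ of rank at most $r$. Let $\bar\chi$ be the reduced
characteristic polynomial of $\varphi$ on either $W$ or $\Lambda$. By
Lemma~\ref{l-lift} we have $\bar\chi(1)\ne0$. We claim that $\bar\chi$ has
at most $\ell$ irreducible factors over $\Bbbk$.

This is obvious for $\ell=r$. If $\ell=m$, then $p$ is fixed. The image
$\mathcal R$ in $\Bbbk$ of the ultrapower of $\Z_p$ is a valuation ring
with field of fractions $\Bbbk$ and maximal ideal $p\mathcal R\ne0$. The
polynomial $\bar\chi$ lies in $\mathcal R[t]$, it is congruent to a power
of $t-1$ modulo $p$, and $\bar\chi(1)$ divides $p^m$. Each monic
irreducible factor of $\bar\chi$ over $\Bbbk$ also lies in $\mathcal R[t]$
and is congruent to a power of $t-1$. Its value at $1$ is therefore
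divisible by $p$. So there are at most $m$ factors.

By Lemma~\ref{l-width}, $(\Lambda,\fg)$ is a pair of precision $1$. In case
(b) the conditions of Proposition~\ref{p-lie}(b) also hold.

\medskip
\emph{Step 4: the contradiction.} Let $\Lambda_1$ be the lattice given by
Proposition~\ref{p-lie}. By \eqref{eq-exp}, we have $g_j=1+xf(x)$ for some
$x\in\fg$ and $f\in\OO[t]$. In case (b) it follows that
$g_j-1\in\pi^\sigma E_1$.

In case (a), either $h_j$ is a polynomial over $\OO$ in an element of
$\fg$, or $h_jxh_j^{-1}-x\in\fr$. Since
$[\fg,\fg]+\fr\subseteq\pi^\sigma E_1$, in both cases $h_j$ commutes with
$x$ modulo $\pi^\sigma E_1$. So $g_jh_j-h_jg_j\in\pi^\sigma E_1$.

Thus the limit of the matrices $w$ lies in
$\pi^{c\sigma}E_1\subseteq\pi^{(c-\ell)\sigma}E$, and
$$(c-\ell)\sigma=\frac{12\ell+16}{4\ell+5}>3.$$
But each $w$ is non-zero modulo $p^{3n}$, so the limit has an entry of
valuation at most $3$. This contradiction completes the proof.
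\end{proof}

\section{Nilpotency class}\label{s-class}

We need some standard facts on powerful $p$-groups; see
\cite[Ch.~2]{ddms} and \cite[Ch.~11]{khb}. A finite $p$-group of rank $r$
has a characteristic powerful subgroup of index at most
$p^{r(\lceil\log_2r\rceil+1)}\le p^{r^2}$. The order of a finite group is
bounded in terms of its rank and exponent.

Let $Y$ be a powerful $p$-group and put $Y_i=Y^{p^i}$. The $p$-th power map
induces epimorphisms $Y_i/Y_{i+1}\to Y_{i+1}/Y_{i+2}$. If $A$ and $B$ are
powerfully embedded in $Y$, then so are $A^p$ and $[A,B]$, and by Shalev's
lemma \cite{sh1}
\begin{equation}\label{eq-inter}
[A^p,B]=[A,B]^p.
\end{equation}
In particular, $[Y_i,Y_i]\le Y_{2i+1}$.

\begin{definition}
A \emph{stretch} of $Y$ is a maximal interval of integers $[a,b)$ on which
the order of $Y_i/Y_{i+1}$ is constant and greater than $1$. Its
\emph{lower half} is the section $Y_{b-n}/Y_b$, where
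$n=\lceil(b-a)/2\rceil$.
\end{definition}

If $Y$ has rank at most $r$, then there are at most $r$ stretches. Within a
stretch the above epimorphisms are isomorphisms. The lower half is abelian,
since $2(b-n)+1\ge b$, and so it is homocyclic of exponent $p^n$. Note also
that $a+n\ge b-n$.

\begin{proof}[Proof of Theorem~\ref{t1}]
The rank $r$ of $P$ is $(p,k,m)$-bounded; see \cite{sh1} or
\cite[Ch.~12]{khb}. Let $Y$ be a characteristic powerful subgroup of
bounded index. We apply Proposition~\ref{p-section} with $X=Y$, $\ell=m$,
and $c=13m+16$. Call a stretch \emph{long} if its length is at least
$2(m+1)$ and its lower half has exponent large enough for that proposition.
The other stretches have bounded length.

We claim that there are at most $m$ long stretches. To a long stretch
$[a,b)$ we attach the free $\Z/p^{m+1}\Z$-module $U=Y_{b-m-1}/Y_b$. By
Lemma~\ref{l-lift}, the determinant of $\varphi-1$ on $U$ is a unit
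multiple of $p^e$, where $1\le e\le m$. For $i\ge m+1$ the group
$Y_i/Y_{i+m+2}$ is abelian, so taking $p$-th powers gives an epimorphism
$Y_i/Y_{i+m+1}\to Y_{i+1}/Y_{i+m+2}$. Hence $U$ maps onto the module
attached to any later long stretch. The kernel is a non-zero free
$\varphi$-invariant submodule, and the determinant of $\varphi-1$ on it is
divisible by $p$. Thus $e$ strictly decreases from one long stretch to the
next, which proves the claim.

The remaining stretches combine into at most $m+1$ sections $Y_i/Y_j$ of
bounded order. Choose a bounded multiple $t$ of $t_0$ such that $Q=Y^t$
centralizes these sections. Then $Q$ is a characteristic subgroup of
bounded index in $P$. Put $D=Q$ if $k=1$, and $D=Q'$ otherwise. The
subgroup $D$ is powerfully embedded in $Y$.

Let $[a,b)$ be a long stretch with lower half $Y_{b-n}/Y_b$. By
\eqref{eq-inter} and Proposition~\ref{p-section},
$$[Y_a,{}_cD]^{p^{b-n-a}}=[Y_{b-n},{}_cD]\le Y_b.$$
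Since the power maps within the stretch are injective, it follows that
$[Y_a,{}_cD]\le Y_{a+n}\le Y_{b-n}$. Hence $[Y_a,{}_{2c}D]\le Y_b$. Going
down the whole series, we find that the class of $D$ is at most
$$2cm+m+1=26m^2+33m+1\le60m^2.\eqno\qed$$
\renewcommand{\qedsymbol}{}
\end{proof}

In Theorem~\ref{t2} the primes are not bounded, so we cannot afford to
replace the Sylow subgroups by powerful ones. Instead we use
Proposition~\ref{p-section} twice.

\begin{lemma}\label{l-class}
Let $P$ be a finite $p$-group of rank at most $r$, acted on by a group
$\Omega$ that induces all inner automorphisms of $P$. Let $D$ be an
$\Omega$-invariant subgroup, and put $c=29r$. If $[V,{}_cD]=1$ for every
$\Omega$-invariant homocyclic section $V$ of $P$, then $D$ has class at
most $250r^2\log_2(2r)$.
\end{lemma}

\begin{proof}
Let $Y$ be a characteristic powerful subgroup of index at most $p^{r^2}$.
For $x\in Y$ and $y\in Y_j$ we have
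\begin{equation}\label{eq-power}
(xy)^p\equiv x^py^p\pmod{Y_{j+2}}.
\end{equation}
Indeed, modulo $Y_{j+2}$ the commutator $[y,x]$ is central of order
dividing $p$, and it is trivial if $p=2$.

Let $[a,b)$ be a stretch with lower half $V=Y_{b-n}/Y_b$, and let
$g\in\gamma_c(D)$. Since $[V,{}_cD]=1$, the element $g$ centralizes $V$. We
show that it also centralizes $Y_a/Y_{a+n}$. Otherwise $x^g=xy$ for some
$x\in Y_a$ and $y\in Y_j\setminus Y_{j+1}$ with $a\le j<a+n$. Put
$s=b-n-a$. Repeated use of \eqref{eq-power} gives
$(x^{p^s})^g=x^{p^s}y'$ with $y'\in Y_{j+s}\setminus Y_{j+s+1}$. As
$x^{p^s}\in Y_{b-n}$ and $j+s<b$, this is a contradiction.

Thus $\gamma_c(D)$ centralizes the factors of a normal series of $Y$ of
length at most $2r$. So $N=\gamma_c(D)\cap Y$ has class at most $2r$. The
class of $D/N$ is at most $\max(c,r^2)\le29r^2$. Hence the derived length
of $D$ is at most $3\log_2r+8$.

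Each factor of the derived series of $D$ is divided by its stretches into
at most $r$ homocyclic $\Omega$-invariant sections. Applying the hypothesis
to them, we see that the class of $D$ is at most
$cr(3\log_2r+8)\le250r^2\log_2(2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
(a) By the theorem of \cite{ja2} quoted in the Introduction, we can assume
that $G$ is soluble. By Mal'cev's theorem \cite[Ch.~3]{we}, an irreducible
soluble linear group of degree at most $r$ over a finite field has an
abelian normal subgroup of index at most some number $\mu(r)$. Let $G_1$ be
the intersection of all subgroups of $G$ of index at most $\mu(r)$. This is
a characteristic subgroup of $r$-bounded index. Its derived subgroup
centralizes all chief factors of $G$ and is therefore nilpotent.

For a prime $p$ let $X=G_1/O_{p'}(G_1)$. Then $X'$ is a $p$-group, so
Proposition~\ref{p-section}(a) applies to $X$ with $\ell=r$; note that
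$13r+16\le29r$. The homocyclic sections excluded in that proposition have
$(r,M)$-bounded order. So there is an $(r,M)$-bounded multiple $t$ of
$t_0$, the same for all $p$, such that $X^t$ centralizes all of them.

Now Lemma~\ref{l-class} applies to the Sylow $p$-subgroup of $X$ with
$\Omega=X\langle\varphi\rangle$ and $D=(X^t)'$. The subgroup $Q=G_1^t$ is
characteristic of $(r,M)$-bounded index. The group $Q'$ is nilpotent, and
its Sylow $p$-subgroup is isomorphic to $D$. This proves (a).

(b) By the theorems of Fong \cite{fo}, Hartley and Meixner \cite{hm}, and
Pettet \cite{pe}, the Fitting subgroup $G_1$ of $G$ has $(q,M)$-bounded
index. We repeat the above argument for the Sylow subgroups $X$ of $G_1$,
using Proposition~\ref{p-section}(b) and $D=X^t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Since the finite quotients of $G$ are $r$-generated, $G$ has only finitely
many subgroups of each finite index. So its characteristic subgroups of
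finite index intersect trivially. Let $\bar G$ be the quotient by one of
them, and let $R$ be the Reidemeister number of the given automorphism
$\varphi$.

The twisted action of $\bar G$ on itself has at most $R$ orbits. The orders
$c_i$ of the corresponding stabilizers satisfy $\sum1/c_i=1$, and so they
are $R$-bounded by Landau's classical argument. One of them is
$|C_{\bar G}(\varphi)|$. Thus Theorem~\ref{t2}(a) applies to all the groups
$\bar G$ with the same bound $e$ for the index. The intersection of all
subgroups of $G$ of index at most $e$ is the required subgroup.
\end{proof}

We finish with the two examples mentioned in the Introduction. In both we
use the fact that a subgroup of index $p^j$ in a finite $p$-group contains
all $p^j$-th powers.

\begin{example}\label{e1}
Let $p>m\ge2$, and let $\zeta$ be a primitive $p$-th root of unity. Let $L$
be the Lie algebra over $\Z[\zeta]/(p^n)$ with basis $e_1,\dots,e_m$ and
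products $[e_i,e_j]=(j-i)e_{i+j}$, where $e_i=0$ for $i>m$. The linear map
$e_i\mapsto\zeta^ie_i$ is an automorphism of order $p$ with $p^m$ fixed
points. The Lazard correspondence makes $L$ into a $p$-group with the same
automorphism.

A subgroup of index $p^j$ contains $p^jL$. If $n$ is large compared with
$j$, then this subgroup has class $m-1$, because of the commutator
$[e_2,e_1,\dots,e_1]$. Its derived subgroup has class at least
$\lfloor(m-1)/3\rfloor$, because of $[e_4,e_3,\dots,e_3]$.

For $p>m+1$ we can also take $\Z/p^n\Z$ as the ground ring and a primitive
root modulo $p$ in place of $\zeta$. This gives the same lower bounds for
groups of rank $m$ with a fixed-point-free automorphism.
\end{example}

\begin{example}\label{e2}
Let $\xi$ be a primitive $p^2$-th root of unity. Let $\gamma$ be the
automorphism $\xi\mapsto\xi^{1-p}$ of $\Z[\xi]$; it fixes $\xi^p$. Consider
the additive groups $V=\Z[\xi]/(p^n)$ and $T=\Z[\xi^p]/(p^n)$, and let
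$x\in T$ act on $V$ as $\exp(p^2x\gamma)$. Multiplication by $\xi$ on $V$
and by $\xi^p$ on $T$ is an automorphism of $V\rtimes T$ of order $p^2$
with at most $p^2$ fixed points. We have
$[p^jV,{}_c\,p^jT]=p^{j+c(j+2)}V$. So for every fixed $j$ the class of the
subgroups of index $p^j$ tends to infinity with $n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{al} J.~L. Alperin, Automorphisms of solvable groups,
\emph{Proc. Amer. Math. Soc.} \textbf{13} (1962), 175--180.

\bibitem{bm} A. Borel and G.~D. Mostow, On semi-simple automorphisms of Lie
algebras, \emph{Ann. of Math.} \textbf{61} (1955), 389--405.

\bibitem{br} E. Breuillard, On the joint spectral radius, in:
\emph{Analysis at Large}, Springer, 2022.

\bibitem{ddms} J.~D. Dixon, M.~P.~F. du Sautoy, A. Mann, and D. Segal,
\emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{fo} P. Fong, On orders of finite groups and centralizers of
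$p$-elements, \emph{Osaka J. Math.} \textbf{13} (1976), 483--489.

\bibitem{hm} B. Hartley and T. Meixner, Finite soluble groups containing an
element of prime order whose centralizer is small, \emph{Arch. Math.}
\textbf{36} (1981), 211--213.

\bibitem{hi} G. Higman, Groups and rings having automorphisms without
non-trivial fixed elements, \emph{J. London Math. Soc.} \textbf{32} (1957),
321--334.

\bibitem{ja1} A. Jaikin-Zapirain, On almost regular automorphisms of finite
$p$-groups, \emph{Adv. Math.} \textbf{153} (2000), 391--402.

\bibitem{ja2} A. Jaikin-Zapirain, Finite groups of bounded rank with an
almost regular automorphism, \emph{Israel J. Math.} \textbf{129} (2002),
209--220.

\bibitem{kh85} E.~I. Khukhro, Finite $p$-groups admitting an automorphism
of order $p$ with a small number of fixed points, \emph{Mat. Zametki}
\textbf{38} (1985), 652--657.

\bibitem{kh93} E.~I. Khukhro, Finite $p$-groups admitting $p$-automorphisms
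with few fixed points, \emph{Mat. Sb.} \textbf{184} (1993), no.~12, 53--64.

\bibitem{khb} E.~I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups},
Cambridge Univ. Press, 1998.

\bibitem{kh02} E.~I. Khukhro, Finite groups of bounded rank with an almost
regular automorphism of prime order, \emph{Siberian Math. J.} \textbf{43}
(2002), 955--962.

\bibitem{km} E.~I. Khukhro and N.~Yu. Makarenko, Finite $p$-groups with a
Frobenius group of automorphisms whose kernel is a cyclic $p$-group,
arXiv:1302.3499.

\bibitem{kr} V.~A. Kreknin, The solubility of Lie algebras with regular
automorphisms of finite period, \emph{Dokl. Akad. Nauk SSSR} \textbf{150}
(1963), 467--469.

\bibitem{lu} G. Luk\'acs, Applications of commutator-type operators to
$p$-groups, arXiv:math/0111030.

\bibitem{me} Yu. Medvedev, $p$-Divided Lie rings and $p$-groups,
\emph{J. London Math. Soc.} (2) \textbf{59} (1999), 787--798.

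\bibitem{pe} M.~R. Pettet, Automorphisms and Fitting factors of finite
groups, \emph{J. Algebra} \textbf{72} (1981), 404--412.

\bibitem{ro} L.~H. Rowen, \emph{Polynomial identities in ring theory},
Academic Press, 1980.

\bibitem{sh1} A. Shalev, On almost fixed point free automorphisms,
\emph{J. Algebra} \textbf{157} (1993), 271--282.

\bibitem{sh2} A. Shalev, Automorphisms of finite groups of bounded rank,
\emph{Israel J. Math.} \textbf{82} (1993), 395--404.

\bibitem{tr} E. Troitsky, Twisted conjugacy in residually finite groups of
finite Pr\"ufer rank, arXiv:2210.00591.

\bibitem{we} B.~A.~F. Wehrfritz, \emph{Infinite linear groups}, Springer,
1973.

\end{thebibliography}
\end{document}
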